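\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz-cd,hyperref}

\newcommand{\cs}{\mathrm{C}^\ast}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathscr G_{(G,X)}}
\newcommand{\KK}{\mathbf K}
\newcommand{\cat}{\mathcal C_A}
\newcommand{\one}{\mathbf 1}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Cone}{Cone}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\title[Models for self-similar groups]{Homology and K-theory for self-similar groups via simplicial models}
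\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{self-similar group, groupoid homology, Nekrashevych algebra, K-theory, assembly map}

\begin{document}

\begin{abstract}
Miller and Steinberg gave exact sequences expressing the homology of the groupoid of a self-similar group $G$, and the K-theory of its universal $\cs$-algebra, through $H_*(G)$ and $K_*(\cs(G))$. We show that $G$ can be replaced in these sequences by any simplicial $G$-complex in which the self-similarity shrinks finite sets to simplices. If the complex is finite dimensional, the K-theory sequence holds for every gauge-invariant quotient of the algebra, including the reduced and the simple one, and involves only the stabilizers of simplices. A point gives back the original sequences, while every contracting group has a cocompact complex with finite stabilizers. As a consequence we determine, for each size of alphabet, exactly which $\cs$-algebras are simple Nekrashevych algebras of contracting groups, and exactly which homology groups arise from torsion-free contracting groups.
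\end{abstract}

\maketitle

\section{Introduction}

A self-similar action of a group $G$ over a finite alphabet $X$ has an ample groupoid $\GG$ and a universal $\cs$-algebra $\OO_{(G,X)}$, both due to Nekrashevych~\cite{Nek04,Nek09}. By work of Li~\cite{Li}, the homology of the groupoid governs that of the R\"over--Nekrashevych group. For a faithful action the algebra has a unique simple quotient $\OO_{\min}$, which one hopes to recognize by its K-theory. This quotient is proper already for the Grigorchuk--Erschler group; see~\cite{GNSV} for the question of when it is proper.

Miller and Steinberg~\cite[Theorems~A and~B]{MS} placed $H_*(\GG)$ and $K_*(\OO_{(G,X)})$ in exact sequences with the maps $\id-\Phi$ on $H_*(G)$ and on $K_*(\cs(G))$. Here $\Phi$ is the transfer followed by the virtual endomorphism. Their method has since been extended to Garside categories by Li and Miller~\cite{LM}, and to K-theory spectra by Corti\~nas and Li~\cite{CL}.

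Two difficulties remain. First, the homology and K-theory of $G$ are usually unknown, even for contracting $G$. The computations in~\cite{MS} avoid this by finding, case by case, a more tractable group with the same groupoid. Second, the K-theory sequence concerns the universal algebra. For the reduced or the simple algebra, Pimsner's sequence involves the K-theory of an exotic completion of $\C G$.

We address both with one notion. A \emph{model} is a simplicial $G$-complex $Y$ with simplicial self-maps $\iota_x$, $x\in X$, such that $\iota_{g(x)}(gy)=g|_x\,\iota_x(y)$, and such that all long compositions of the $\iota_x$ take any given finite set of vertices to a simplex. The action on $Y$ need not be proper or cocompact. We write $H^G_*(Y,M)$ for equivariant (Borel) homology. All groups in this paper are countable.

\begin{thmx}\label{A}
Let $Y$ be a model of a self-similar group action $(G,X)$ and let $M$ be an abelian group. Then there is a long exact sequence
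\[\cdots\to H_{n+1}(\GG,M)\to H^G_n(Y,M)\xrightarrow{\id-\Phi}H^G_n(Y,M)\to H_n(\GG,M)\to\cdots.\]
\end{thmx}

Each self-similar completion $A$ of $\C G$ has a Cuntz--Pimsner algebra $\OO_A$. The universal, reduced and simple algebras are all of this form. Let $A_H$ be the closure of $\C H$ in $A$, and let $K^A_*$ be the equivariant homology theory with $K_*^A(G/H)=K_*(A_H)$ constructed in Section~\ref{s:tools}. Our main result is the following.

\begin{thmx}\label{B}
Let $Y$ be a finite dimensional model of $(G,X)$ and let $A$ be any self-similar completion. Then there is a six-term exact sequence
\[\begin{tikzcd}
K_0^A(Y)\ar[r,"\id-\Phi"] & K_0^A(Y)\ar[r] & K_0(\OO_A)\ar[d]\\
K_1(\OO_A)\ar[u] & K_1^A(Y)\ar[l] & K_1^A(Y).\ar[l,"\id-\Phi"']
\end{tikzcd}\]
\end{thmx}

When $Y$ is a point and $A=\cs(G)$, these are the two theorems of Miller and Steinberg. Theorem~\ref{B} assumes neither amenability, nor Hausdorffness, nor any form of the Baum--Connes conjecture. Its one hypothesis, finite dimension, cannot be dropped (Example~\ref{e:T}).

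For a contracting group, the Rips complex of the nucleus is a cocompact model with finite stabilizers. The completion $A$ then enters only through the list of those irreducible representations of finitely many finite groups which occur in it. For instance, we find that all binary \v Suni\'c groups have the same simple algebra, although the K-groups of their universal algebras have arbitrarily large rank. More generally, we obtain the exact range of the construction.

\begin{thmx}\label{C}
Let $d\geq2$. A unital $\cs$-algebra $\OO$ is isomorphic to the simple Nekrashevych algebra of a contracting group over $d$ letters if and only if the following hold.
\begin{enumerate}
\item $\OO$ is a Kirchberg algebra satisfying the UCT.
\item $K_0(\OO)$ and $K_1(\OO)$ are finitely generated and have the same rank.
\item The order of $[1]_0$ divides $d-1$, and equals $d-1$ if this rank is zero.
\end{enumerate}
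\end{thmx}

\begin{thmx}\label{D}
Let $d\geq2$. Abelian groups $(H_n)_{n\geq0}$ are the homology groups of $\GG$ for some contracting action of a torsion-free group over $d$ letters if and only if $H_0\cong\Z/(d-1)\Z$, the group $\bigoplus_nH_n$ is finitely generated, and
\[\sum_n\rank(H_n)\,t^n=(1+t)\,r(t)\]
for a polynomial $r$ with nonnegative integer coefficients.
\end{thmx}

We do not determine the range of the integral homology in the presence of torsion.

Simplicial models for contracting groups, including the Rips complex, were introduced by Nekrashevych~\cite{Nek14} to approximate the limit space; see also~\cite{Nek23}. In~\cite[Theorem~8.17]{Nek25} he expresses the homology of a groupoid of germs as a direct limit of the groups $H_n(G)$, and he discusses the role of higher dimensional nuclei there. Theorem~\ref{A}, which is the easy part of this paper, is close to that work in the contracting case. For regular contracting actions, the K-theory of the universal algebra is related to the limit space in~\cite{Nek09,BBGHSW}.

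Our approach takes the sequences of Miller--Steinberg and Pimsner--Katsura as input, and shows that the assembly map $K^A_*(Y)\to K_*(A)$ becomes an isomorphism once $\Phi$ is inverted. The idea that a transfer improves control comes from work on the Farrell--Jones conjecture~\cite{FH,BLR}. Finite dimension is used in a similar way in~\cite{GWY,WY}, and our mapping cones are modelled on the algebras of Kasparov and Skandalis~\cite{KS}. We verify all support conditions on group elements before completing, and this is why the completion can be arbitrary.

\section{$\cs$-algebras and models associated to self-similar groups}

\subsection{Completions}
Throughout, $G$ acts on a set $X$ with $2\leq d=|X|<\infty$, and $g|_x\in G$ satisfies $(gh)|_x=g|_{h(x)}h|_x$. We extend to words by $g(xw)=g(x)g|_x(w)$ and $g|_{xw}=(g|_x)|_w$. The action need not be faithful. It is \emph{contracting} if some finite set contains $g|_w$ for each $g$ and all sufficiently long $w$. The smallest such set is the \emph{nucleus} $\mathcal N$. It contains $1$ and is closed under inverses and sections~\cite{Nek05}.

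Following~\cite{Nek04}, a \emph{self-similar completion} is a quotient $A$ of $\cs(G)$, with canonical unitaries $u_g$, on which
\[\varphi(u_g)=\sum_{x\in X}e_{g(x),x}\otimes u_{g|_x}\]
defines a $*$-homomorphism $\varphi\colon A\to M_X(A)$. We write $\varphi^n\colon A\to M_{X^n}(A)$ for its iterates. The algebra $\OO_A$ is universal for a unital representation of $A$ and isometries $s_x$ with $\sum_xs_xs_x^*=1$ and $u_gs_x=s_{g(x)}u_{g|_x}$. The completion $\cs(G)$ gives $\OO_{(G,X)}=\cs(\GG)$. By gauge-invariant uniqueness, any quotient of $\OO_{(G,X)}$ to which the gauge action descends equals $\OO_A$, with $A$ the image of $\cs(G)$.

\begin{Thm}[{\cite[Corollary~5.4]{MS}, \cite[Proposition~8.7]{Kat}}]\label{t:known}
The sequences of Theorems~\ref{A} and~\ref{B} are exact with $H_*(G,M)$ and $K_*(A)$ in place of $H^G_*(Y,M)$ and $K^A_*(Y)$. In homology $\Phi$ is induced by
\[(g_1,\dots,g_n)\mapsto\sum_{x\in X}(g_1|_{g_2\cdots g_n(x)},\dots,g_n|_x).\]
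In K-theory $\Phi=K_*(\varphi)$, and $K_*(A)\to K_*(\OO_A)$ is the canonical map.
\end{Thm}

Consider the partial maps $v'\eta\mapsto vg(\eta)$ of $X^\omega$. Let $\Xi$ be the set of points $\xi$ such that each of these maps which fixes $\xi$ is the identity near $\xi$. This set is invariant, and it is dense by Baire's theorem. The algebra $\OO_{(G,X)}$ acts on $\ell^2(\Xi)$ by $u_g\delta_\xi=\delta_{g(\xi)}$ and $s_x\delta_\xi=\delta_{x\xi}$. The image is the \emph{simple Nekrashevych algebra} $\OO_{\min}$, and $A_{\min}$ denotes the image of $\cs(G)$. Both depend only on the faithful quotient of $G$. The first assertion below is due to Nekrashevych~\cite{Nek04,Nek09}.

\begin{Lemma}\label{l:min}
The algebra $\OO_{\min}$ is simple and purely infinite, and equals $\OO_{A_{\min}}$. An irreducible representation of a finite subgroup $H$ factors through $(A_{\min})_H$ if and only if it occurs in $\C[X^n]$ for some $n$.
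\end{Lemma}
\begin{proof}
Let $b\geq0$ be nonzero, scaled so that $\langle b\delta_\xi,\delta_\xi\rangle=1$ for some $\xi\in\Xi$. Approximate $b$ within $1/4$ by a linear combination $b'$ of elements $s_vu_gs_{v'}^*$. For a long prefix $w$ of $\xi$ we have $s_w^*b's_w=\langle b'\delta_\xi,\delta_\xi\rangle1$, so $s_w^*bs_w$ is invertible. This proves simplicity and pure infiniteness.

If $v'\eta\mapsto vg(\eta)$ is the identity on a nonempty open set, then $|v|=|v'|$, as one sees from the Bernoulli measure. So there is a $G$-invariant function $\kappa\colon\Xi\to\Z$ with $\kappa(x\xi)=\kappa(\xi)+1$, and the diagonal unitaries $z^\kappa$ implement the gauge action.

Finally, each stabilizer $H_\xi$ equals $H_w$ for a long prefix $w$ of $\xi$, and each $H_w$ contains some $H_\xi$ with $\xi\in\Xi$. Hence $\ell^2(\Xi)$ and $\bigoplus_n\C[X^n]$ have the same irreducible constituents.
\end{proof}

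\subsection{Models}
A \emph{self-similar $G$-set} is a $G$-set $T$ with maps $\iota_x\colon T\to T$ such that $\iota_{g(x)}(gt)=g|_x\,\iota_x(t)$. Putting $\iota_{xw}=\iota_w\circ\iota_x$, we get
\begin{equation}\label{eq:iota}
\iota_{g(w)}(gt)=g|_w\,\iota_w(t)\qquad\text{for all words }w.
\end{equation}

\begin{Def}
A \emph{model} of $(G,X)$ is a nonempty simplicial complex $Y$ whose vertex set $V$ is a self-similar $G$-set, such that:
\begin{enumerate}
\item the elements of $G$ and the maps $\iota_x$ take simplices to simplices;
\item for each finite nonempty $F\subseteq V$, the set $\iota_w(F)$ is a simplex for all sufficiently long $w$.
\end{enumerate}
\end{Def}

We regard $Y$ as a simplicial set by taking the nerve of its poset of simplices. Let $W$ be the poset of all finite nonempty subsets of $V$ and let $\Delta$ be its nerve. Then $Y\subseteq\Delta$ are simplicial objects in self-similar $G$-sets.

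\begin{Example}[The Rips complex]\label{e:rips}
Let $G$ be contracting. Take $V=G$ with $\iota_x(h)=h|_{h\inv(x)}$, and call $F$ a simplex if $F\inv F\subseteq\mathcal N$. Since $\iota_w(h)\inv\iota_w(k)=(h\inv k)|_{k\inv(w)}$, this is a model. It has finitely many orbits of simplices, and each stabilizer is conjugate to a subgroup contained in $\mathcal N$.
\end{Example}

\begin{Example}[Bass--Serre trees]\label{e:tree}
Let $G=P*B$, where $P$ acts on $X$ with trivial sections and $B$ acts trivially, with $b|_x=\psi_x(b)$ for homomorphisms $\psi_x$ from $B$ to $B$ or to $P$. Take the tree with vertex set $G/P\sqcup G/B$. Put $\iota_x(P)=B$, let $\iota_x(B)$ be the target of $\psi_x$, and extend by \eqref{eq:iota}. Each $\iota_x$ maps the star of $P$ into an edge, and the star of $B$ to a vertex or into the star of $P$. So any $\iota_w$ with $|w|=2$ shortens every path of length at least $2$, and the tree is a model. Here $B$ is arbitrary, so $G$ need not be contracting.
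\end{Example}

\section{Tools for computing homology and K-theory}\label{s:tools}

\subsection{Local isomorphisms}
Consider abelian groups equipped with an endomorphism $\Phi$. We call a homomorphism $f$ commuting with $\Phi$ a \emph{local isomorphism} if $\Phi$ is locally nilpotent on $\ker f$ and $\coker f$. Equivalently, $f$ becomes an isomorphism in the direct limit along $\Phi$.

\begin{Lemma}\label{l:local}
A local isomorphism induces isomorphisms on the kernel and the cokernel of $\id-\Phi$.
\end{Lemma}
\begin{proof}
The map $\id-\Phi$ is bijective on $\ker f$ and $\coker f$. Apply the snake lemma twice.
\end{proof}

\subsection{The invariants of a model}
For a $G$-set $T$, let $C_\bullet(T)$ be the bar complex of $G\ltimes T$ with coefficients in $M$. If $T$ is self-similar, then
\[\Phi(g_1,\dots,g_n;t)=\sum_{x\in X}(g_1|_{g_2\cdots g_n(x)},\dots,g_n|_x;\iota_x(t))\]
is a chain map, by \eqref{eq:iota}. For a simplicial $G$-set $U$, the homology of the double complex $C_\bullet(U_\bullet)$ is $H^G_*(U,M)$.

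For K-theory we use the functor $\KK$ from small $\cs$-categories to spectra~\cite{Joa,BE}. On $\cs$-algebras it gives the usual K-groups, is homotopy invariant, and takes short exact sequences to fibre sequences. It preserves filtered unions. It also takes Morita equivalences to equivalences; these are the fully faithful $*$-functors for which each object of the target is a summand of a finite sum of objects in the image.

Let $\cat(T)$ be the $\cs$-category whose objects are finite tuples of elements of $T$. A morphism $(t_k)_k\to(t'_j)_j$ is a matrix whose $(j,k)$ entry lies in the closed span in $A$ of $\{u_g\mid gt_k=t'_j\}$. This is functorial in $T$, and the properties above give
\[\pi_*\KK(\cat(T))\cong\bigoplus_{Gt\in G\backslash T}K_*(A_{G_t}).\]
If $T$ is self-similar, \eqref{eq:iota} shows that $(t_k)_k\mapsto(\iota_xt_k)_{(k,x)}$, together with $\varphi$ on morphisms, is an endofunctor $\Phi$ of $\cat(T)$. It is natural in $T$.

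For a simplicial $G$-set $U$, let $\KK^A(U)$ be the homotopy colimit of the simplicial spectrum $\KK(\cat(U_\bullet))$, and let $K^A_*(U)$ denote its homotopy groups. This is the Davis--L\"uck homology theory~\cite{DL} of the functor $G/H\mapsto\KK(\cat(G/H))$. In particular, a $G$-map that is a weak equivalence on all fixed point sets induces an isomorphism. The skeletal filtration gives a spectral sequence
\begin{equation}\label{eq:ss}
E^1_{pq}=\bigoplus_{\sigma}K_q(A_{G_\sigma})\ \Longrightarrow\ K^A_{p+q}(U),
\end{equation}
where $\sigma$ runs over the orbits of nondegenerate $p$-simplices. There is a similar one for homology. For self-similar $U$, the map $\Phi$ acts on all of these groups, and the map to a point gives \emph{assembly maps}
\[H^G_*(U,M)\to H_*(G,M),\qquad K^A_*(U)\to K_*(A)\]
which commute with $\Phi$.

\begin{Lemma}\label{l:absorb}
For any model $Y$, the inclusion $Y\subseteq\Delta$ induces local isomorphisms on $H^G_*(-,M)$ and $K^A_*$.
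\end{Lemma}
\begin{proof}
Fix $p$. The homology and the K-theory of the $G$-set $\Delta_p$ are direct sums over orbits, and those of $Y_p$ are direct summands. If $t\in\Delta_p$, then $\iota_w(t)\in Y_p$ for all long $w$. Hence every class is carried into the summand for $Y_p$ by a power of $\Phi$. So we have a local isomorphism in each simplicial degree, and direct limits commute with homotopy colimits.
\end{proof}

\subsection{Mapping cones}
A \emph{cube} over a finite set $L$ is a family of $\cs$-algebras $(B_I)_{I\subseteq L}$ with $B_{I'}\subseteq B_I$ whenever $I\subseteq I'$. For $t\in[0,1]^L$ put $I(t)=\{i\mid t_i=1\}$. Let $\Cone(B)$ consist of the continuous functions $f\colon[0,1]^L\to B_\emptyset$ with $f(t)\in B_{I(t)}$ for all $t$, and with $f(t)=0$ whenever some $t_i=0$. Write $S^m$ for the tensor product with $C_0((0,1)^m)$. We use three standard facts.
\begin{enumerate}
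\item[(C1)] The algebra $\Cone(B)$ is an iterated mapping cone. Hence $\KK(\Cone(B))$ is naturally the total fibre of the cube $\KK(B_I)$, which is the $|L|$-fold desuspension of its total cofibre. If $B$ is the face $I\subseteq L$ of a cube $B'$ over $L\sqcup\{1,\dots,m\}$, the map of total cofibres is induced by the inclusion $S^m\Cone(B)\subseteq\Cone(B')$.
\item[(C2)] Suppose $B_I$ is the closed span of $\Sigma_I$, where $\Sigma_{I'}\subseteq\Sigma_I$ for $I\subseteq I'$. Then $\Cone(B)$ is the closed span of the elements $f\otimes b$, where $b\in\Sigma_\emptyset$ and the scalar function $f$ vanishes at each $t$ for which some $t_i=0$ or $b\notin\Sigma_{I(t)}$. This follows from a partition of unity, since $I(t)\subseteq I(t_0)$ for $t$ near $t_0$.
\item[(C3)] The open faces of $[0,1]^L$ give a composition series of $\Cone(B)$ with subquotients $S^{|L\setminus I|}B_I$, starting with the ideal $S^{|L|}B_\emptyset$.
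\end{enumerate}

For each $m$ fix a continuous function $\chi\colon[0,1]\to[0,1]$ that is $0$ on $[0,\frac1{2m}]$ and $1$ on $[\frac1m,1]$. For a probability vector $c\in[0,1]^m$, a point $\tau\in[0,1]^m$ and $s\in[0,1]$, put
\[\tau^{s,c}=\bigl((1-s\chi(c_i))\tau_i\bigr)_{i}.\]
Then $\tau^{0,c}=\tau$, while $\tau^{1,c}$ has a zero coordinate. Moreover,
\begin{equation}\label{eq:shrink}
\tau_i=1\ \text{ and }\ \tau^{s,c}_i<1\quad\Longrightarrow\quad c_i>\tfrac1{2m}.
\end{equation}

\subsection{Averaging}
The next lemma is the only place where finite dimension is needed.

\begin{Lemma}\label{l:average}
Let $Y$ be a model whose simplices have at most $m$ vertices. Given a finite set $S\subseteq G$ and $\varepsilon>0$, there are $n\geq0$ and functions $c_i\colon X^n\to[0,1]$ and $F_i\colon X^n\to W$, for $1\leq i\leq m$, such that $\sum_ic_i=1$ and, for all $g\in S$ and $w\in X^n$,
\begin{enumerate}
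\item $|c_i(g(w))-c_i(w)|\leq\varepsilon$;
\item $F_i(g(w))=g|_wF_i(w)$ whenever $c_i(w)>\varepsilon$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We may assume that $1\in S=S\inv$. Fix a vertex $y$ and an integer $R\geq2/\varepsilon$. Choose $n$ such that $\iota_w(S^Ry)$ is a simplex for all $w\in X^n$. The sets $E_j(w)=\iota_w(S^jy)$, for $1\leq j\leq R$, increase with $j$ and have at most $m$ elements. Those $j$ with $|E_j(w)|=i$ form an interval $I_i(w)$, on which $E_j(w)$ is constant. Let $F_i(w)$ be this constant value, or any element of $W$ if the interval is empty. Put $c_i(w)=|I_i(w)|/R$.

For $g\in S$ we have $gS^{j-1}\subseteq S^j\subseteq gS^{j+1}$, so \eqref{eq:iota} gives
\[g|_wE_{j-1}(w)\subseteq E_j(g(w))\subseteq g|_wE_{j+1}(w).\]
If $j\in I_i(w)$ is not an endpoint, then $E_j(g(w))=g|_wF_i(w)$, and so $j\in I_i(g(w))$. This proves (2) and the inequality $c_i(g(w))\geq c_i(w)-2/R$. Applying the latter to $g\inv$ gives (1).
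\end{proof}

\section{Main theorems}

By Lemma~\ref{l:local}, an assembly map that is a local isomorphism identifies the kernels and cokernels of $\id-\Phi$. The sequences of Theorem~\ref{t:known} can then be spliced with the new terms. Thus Theorems~\ref{A} and~\ref{B} follow from the next two results.

\begin{Thm}\label{t:hom}
For any model $Y$, the map $H^G_*(Y,M)\to H_*(G,M)$ is a local isomorphism.
\end{Thm}
\begin{proof}
The simplicial set $\Delta$ is contractible, so $H^G_*(\Delta,M)\cong H_*(G,M)$. Apply Lemma~\ref{l:absorb}.
\end{proof}

\begin{Thm}\label{t:K}
For any finite dimensional model $Y$ and any self-similar completion $A$, the map $K^A_*(Y)\to K_*(A)$ is a local isomorphism.
\end{Thm}
\begin{proof}
By Lemma~\ref{l:absorb}, it suffices to treat $\Delta$ in place of $Y$.

\emph{Step 1: reduction to cubes.} For $L\subseteq\mathbb N$, let $J_L$ be the nerve of the poset of pairs $(I,F)$, with $I\subseteq L$ finite and nonempty and $F\in W^I$, ordered by extension. This is the subdivided join of copies of $W$ indexed by $L$. The monotone map $(I,F)\mapsto\bigcup_{i\in I}F(i)$ gives a $G$-map $J_{\mathbb N}\to\Delta$ commuting with the $\iota_x$. For a subgroup $H$, both $H$-fixed sets are empty if $W^H$ is empty. Otherwise both are contractible: one is an infinite join, and the other is the nerve of a poset closed under unions. So we may replace $\Delta$ by $J_{\mathbb N}$.

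For finite $L$, let $Q_L$ be the cofibre of $\KK^A(J_L)\to\KK^A(\mathrm{pt})$. The $p$-simplices of $J_L$ form the set $\bigsqcup_{\emptyset\neq I_0\subseteq\dots\subseteq I_p}W^{I_p}$. Hence $\KK^A(J_L)$ is the homotopy colimit of the spectra $\KK(\cat(W^I))$ over $\emptyset\neq I\subseteq L$, and $Q_L$ is the total cofibre of the cube $I\mapsto\KK(\cat(W^I))$. It now suffices to prove the following: for each $z\in\pi_*(Q_L)$ there are $n$ and a finite $L'\supseteq L$ such that $\Phi^nz$ vanishes in $\pi_*(Q_{L'})$.

\emph{Step 2: representing $z$.} An object $p=(p_1,\dots,p_r)$ of $\cat(W^L)$ has an image in each $\cat(W^I)$. Its endomorphism algebra there is
\[B_I(p)=\overline{\mathrm{span}}\{e_{jk}\otimes u_g\mid p_j(i)=gp_k(i)\text{ for all }i\in I\}\subseteq M_r(A).\]
Write $Z(p)$ for the cone of this cube. By (C1) there is a map $K_*(Z(p))\to\pi_{*+|L|}(Q_L)$.

We claim that $z$ is in the image of this map for some $p$. As $W^L\to W^I$ is onto, we may replace each $\cat(W^I)$ by the equivalent category having the objects of $\cat(W^L)$. The resulting cube is the filtered union of its full subcubes on finitely many objects. A finite set of objects, together with their concatenation $p$, spans a subcube Morita equivalent to $B_\bullet(p)$. This proves the claim.

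Let $m=\dim Y+1$, and let $L'$ be $L$ together with $m$ new indices, which we call $1,\dots,m$. Choose finite sets $S_\nu$ increasing to $G$. Lemma~\ref{l:average}, applied to $S_\nu$ and $\varepsilon=1/\nu$, gives $n_\nu$, $c^\nu$ and $F^\nu$. Define an object of $\cat(W^{L'})$ by
\[p^\nu=\bigl(\iota_wp_j,\,F^\nu_1(w),\dots,F^\nu_m(w)\bigr)_{1\leq j\leq r,\ w\in X^{n_\nu}}.\]
It lifts $\Phi^{n_\nu}p$, so $\varphi^{n_\nu}$ gives a $*$-homomorphism $\kappa_\nu\colon S^mZ(p)\to Z(p^\nu)$. By (C1), it is enough to show that each K-theory class of $S^mZ(p)$ is killed by $\kappa_\nu$ for large $\nu$.

\emph{Step 3: an approximate null-homotopy.} Write points of $[0,1]^{L'}$ as $(t,\tau)$, with $t\in[0,1]^L$ and $\tau\in[0,1]^m$. Let
\[R_\nu=C\bigl([0,1]\times[0,1]^{L'},\,M_r\otimes M_{X^{n_\nu}}(A)\bigr).\]
For $f\in C([0,1]^{L'})$, let $\rho_\nu(f)\in R_\nu$ take $(s,t,\tau)$ to the scalar diagonal matrix with entry $f(t,\tau^{s,c^\nu(w)})$ in position $(j,w)$. Each $\rho_\nu$ is a $*$-homomorphism. The commutator of $\rho_\nu(f)$ with $\varphi^{n_\nu}(e_{jk}\otimes u_g)$ has at most one nonzero entry in each row and column. Its norm therefore tends to $0$, by Lemma~\ref{l:average}(1) and uniform continuity. Thus $f\otimes a\mapsto(\varphi^{n_\nu}(a)\rho_\nu(f))_\nu$ defines a $*$-homomorphism
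\[h\colon C([0,1]^{L'})\otimes M_r(A)\to\textstyle\prod_\nu R_\nu/\bigoplus_\nu R_\nu.\]

Let $CZ_\nu=C_0([0,1),Z(p^\nu))\subseteq R_\nu$. We claim that $h$ maps $S^mZ(p)$ into $\prod CZ_\nu/\bigoplus CZ_\nu$. By (C2) we need only consider $f\otimes e_{jk}\otimes u_g$, where $f$ vanishes in each of the following cases: some $t_i=0$; some $\tau_i\in\{0,1\}$; or $t_i=1$ for some $i\in L$ with $p_j(i)\neq gp_k(i)$. Take $\nu>2m$ with $g\in S_\nu$. The entries of $\varphi^{n_\nu}(e_{jk}\otimes u_g)\rho_\nu(f)$ are
\[f(t,\tau^{s,c^\nu(w)})\,u_{g|_w}\qquad\text{in position }\bigl((j,g(w)),(k,w)\bigr).\]
They vanish if $s=1$, or if some $t_i$ or $\tau_i$ is $0$. Suppose such an entry is nonzero.
\begin{itemize}
\item If $t_i=1$, then $p_j(i)=gp_k(i)$, so $\iota_{g(w)}p_j(i)=g|_w\,\iota_wp_k(i)$ by \eqref{eq:iota}.
\item If $\tau_i=1$, then $c^\nu_i(w)>1/\nu$ by \eqref{eq:shrink}, so $F^\nu_i(g(w))=g|_wF^\nu_i(w)$ by Lemma~\ref{l:average}(2).
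\end{itemize}
These are the conditions for the matrix to lie in $B_{I(t,\tau)}(p^\nu)$, and the claim follows.

At $s=0$, the map $h$ is represented by $(\kappa_\nu)_\nu$. Represent a K-theory class by a projection or unitary $q$ in a matrix algebra over the unitization of $S^mZ(p)$. For large $\nu$, we can lift $h(q)$ to projections or unitaries $q_\nu$ over the unitization of $CZ_\nu$, and $\|q_\nu(0)-\kappa_\nu(q)\|\to0$. Since $q_\nu$ is a path ending at a scalar matrix, $\kappa_\nu$ kills the class for large $\nu$.
\end{proof}

\begin{Example}\label{e:T}
Theorem~\ref{B} fails for infinite dimensional models. Let $G$ be a torsion-free subgroup of finite index in $\mathrm{SL}_3(\Z)$, acting trivially on three letters with $g|_x=g$. Let $A=\cs(G)$, and let $Y$ be the full simplex on $G$ with $\iota_x=\id$. Then $K^A_*(Y)=K_*(BG)$ is finitely generated, since $G$ has a finite classifying space. On $K_*(A)$ we have $\Phi=3$, so $K_0(\OO_A)$ contains $K_0(A)/2K_0(A)$. By property (T), each of the infinitely many finite dimensional irreducible representations of $G$ splits off a matrix algebra from $A$. Hence $K_0(\OO_A)$ is not finitely generated.
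\end{Example}

\section{Computations: contracting groups}

\subsection{Nuclearity and the UCT}
To pass from K-theory to isomorphism classes we need a continuous version of Step~3 above.

\begin{Prop}\label{p:uct}
If $(G,X)$ has a finite dimensional model with finite vertex stabilizers, then $\OO_A$ is nuclear and satisfies the UCT for every self-similar completion $A$.
\end{Prop}
\begin{proof}
Let $D=\varinjlim M_{X^n}(A)$, with connecting maps given by $\varphi$. It contains $C(X^\omega)$ as the scalar diagonal. It is densely spanned by the monomials $[v,g,v']=e_{v,v'}\otimes u_g$, which satisfy $[v,g,v']=\sum_x[vg(x),g|_x,v'x]$. Comparing universal properties, $\OO_A$ is the Cuntz--Pimsner algebra of the natural isomorphism $D\cong M_X(D)$. By~\cite[Corollary~7.4 and Proposition~8.8]{Kat}, it suffices to prove the two properties for $D$.

A \emph{labelling} is a function $F$ from all sufficiently long words to some $W^I$, with $F(wx)=\iota_xF(w)$. Given two labellings, let $D(F,F')$ be the closed span of the monomials with $F(v)=gF'(v')$. By \eqref{eq:iota} this condition is preserved when a monomial is refined. If $I\neq\emptyset$, only finitely many monomials of each length satisfy it, because the stabilizers of $W$ are finite.

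Let $m=\dim Y+1$ and enumerate $G$. Apply Lemma~\ref{l:average} with $\varepsilon=1/\nu$ to the set of sections of the first $\nu$ group elements at words of length at most $\nu$. Regard the resulting functions as functions of the letters in positions $\nu+1,\dots,\nu+n$. This gives $c^\nu_i\in C(X^\omega)$ and $W$-valued labellings $F^\nu_i$ with the following property. For each monomial $[v,g,v']$, all large $\nu$ and all sufficiently long $w$,
\begin{equation}\label{eq:core}
\begin{gathered}
|c^\nu_i(vg(w))-c^\nu_i(v'w)|\leq1/\nu,\\
F^\nu_i(vg(w))=g|_wF^\nu_i(v'w)\quad\text{if }c^\nu_i(v'w)>1/\nu.
\end{gathered}
\end{equation}
In particular, the sequences $(c^\nu_i)_\nu$ are asymptotically central in $D$.

Put $b_i=(\chi(c^\nu_i)/\sum_j\chi(c^\nu_j))^{1/2}$. Given finitely many monomials $a$, including $1$, take $\nu$ large. Then $\sum_ib_iab_i$ is close to $a$, and by \eqref{eq:core} the elements $b_iab_i$ lie in a finite dimensional subalgebra of $D(F^\nu_i,F^\nu_i)$. Let $E_i$ be a conditional expectation of $D$ onto that subalgebra. The unital completely positive maps $a\mapsto\sum_iE_i(b_iab_i)$ factor through finite dimensional algebras and approximate the identity. So $D$ is nuclear.

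For the UCT, let $L=\Z/2\Z\times\{1,\dots,m\}$. Let $\mathbf F^\nu$ be the $W^L$-valued labelling with $F^\nu_i$ in coordinate $(\nu,i)$ and $F^{\nu+1}_i$ in coordinate $(\nu+1,i)$. For $I\subseteq L$, let $D_I\subseteq D\otimes\mathcal K(\ell^2\mathbb N)$ be the closed span of the spaces $D(\mathbf F^\mu|_I,\mathbf F^\nu|_I)\otimes e_{\mu\nu}$. These algebras form a cube, with $D_\emptyset=D\otimes\mathcal K$ and with $D_I$ an AF algebra for $I\neq\emptyset$. Let $Z$ be its cone and let $Z_0=S^{2m}D_\emptyset$. By (C3), the quotient $Z/Z_0$ is nuclear and satisfies the UCT.

Regard $c^\nu$ as an $L$-tuple supported on the coordinates $(\nu,i)$. We define $c^\theta$ and unit vectors $\xi_\theta\in\ell^2\mathbb N$ for real $\theta\geq1$. On $[\nu,\nu+\frac12]$, let $c^\theta$ move linearly from $c^\nu$ to $c^{\nu+1}$, and let $\xi_\theta=\delta_\nu$. On $[\nu+\frac12,\nu+1]$, let $c^\theta=c^{\nu+1}$, and let $\xi_\theta$ rotate from $\delta_\nu$ to $\delta_{\nu+1}$. Let $\pi_\theta$ be the projection onto $\xi_\theta$. For $f\in C_0((0,1)^L)$ and $a\in D$, put
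\[h_\theta(f\otimes a)(s,\tau)=a\,f(\tau^{s,c^\theta})\otimes\pi_\theta,\]
where the shrinking is now in $2m$ coordinates and $f(\tau^{s,c^\theta})\in C(X^\omega)$. Since the $c^\theta$ are asymptotically central, this defines an asymptotic morphism on $S^{2m}D$.

For a monomial $a$ and large $\theta$, the element $h_\theta(f\otimes a)$ lies in $C_0([0,1),Z)$. Indeed, refine $a$ into long monomials. If one of them has a nonzero coefficient at a point with $\tau_l=1$, where $l\in L$, then $c^\theta_l>\frac1{4m}$ on its source cylinder by \eqref{eq:shrink}. The second line of \eqref{eq:core} then gives the required relation in coordinate $l$. This remains true while $\xi_\theta$ rotates, because $\mathbf F^\nu$ and $\mathbf F^{\nu+1}$ agree in the coordinates supporting $c^{\nu+1}$.

Thus $h_\theta$ is an asymptotic morphism into a contractible algebra. At $s=0$ it is $f\otimes a\mapsto f\otimes a\otimes\pi_\theta$, which is homotopic to a corner embedding into $Z_0$. Hence the inclusion $Z_0\to Z$ vanishes in E-theory. By the exact sequence of $0\to Z_0\to Z\to Z/Z_0\to0$, the algebra $Z_0$ is an E-theoretic retract of $S(Z/Z_0)$. Both are nuclear, so it is a retract in KK-theory. The UCT passes to such retracts; see~\cite[Sections~23.10, 25.5 and~25.6]{Bla} for these facts. So $Z_0$, and hence $D$, satisfies the UCT.
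\end{proof}

\subsection{Constraints on the invariants}

\begin{Thm}\label{t:necessary}
The conditions in Theorems~\ref{C} and~\ref{D} are necessary.
\end{Thm}
\begin{proof}
Let $G$ be contracting, let $Y$ be the Rips complex, and let $A=A_{\min}$. Condition (1) of Theorem~\ref{C} follows from Lemma~\ref{l:min} and Proposition~\ref{p:uct}. The groups $K^A_i(Y)$ are finitely generated by \eqref{eq:ss}. The kernel and cokernel of an endomorphism of such a group have equal rank, so Theorem~\ref{B} gives (2).

Let $\one\in K^A_0(Y)$ be the class of the unit at the vertex $1$. It maps to $[1]_0\in K_0(\OO_A)$, and $\Phi\one=d\one$ since $\iota_x(1)=1$. Hence $(d-1)[1]_0=0$. By Lemma~\ref{l:min}, the trivial representation of each finite subgroup $H$ factors through $A_H$. So $u_g\mapsto1$ defines compatible $*$-functors from the categories $\cat(Y_p)$ to complex matrices. They induce a homomorphism $\epsilon\colon K^A_0(Y)\to\Z$ with $\epsilon(\one)=1$.

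Suppose that $K_0(\OO_A)$ is finite and $j[1]_0=0$. Then $j\one=(\id-\Phi)z$ for some $z$, and $(1-d)z-j\one$ lies in $\ker(\id-\Phi)$. This kernel is finite, so applying $\epsilon$ gives $j=(1-d)\epsilon(z)$. This proves (3).

If $G$ is torsion-free, it acts freely on $Y$, so $H^G_*(Y)$ is the homology of a finite complex. Let $r_n$ be the rank of $\ker(\id-\Phi)$ on $H^G_n(Y)$. By Theorem~\ref{A}, the group $\bigoplus_nH_n(\GG)$ is finitely generated and $\rank H_n(\GG)=r_n+r_{n-1}$. Finally, $H_0(\GG)\cong\Z/(d-1)\Z$ by Theorem~\ref{t:known}.
\end{proof}

\subsection{Binary \v Suni\'c groups}
Let $X=\{0,1\}$, let $P=\langle a\rangle$ swap the two letters, and let $B=\mathbb F_2^n$. Put $b|_0=a^{\lambda(b)}$ and $b|_1=Cb$, where $\lambda$ is a nonzero functional and $C\in\mathrm{GL}_n(\mathbb F_2)$. The binary \v Suni\'c groups are faithful quotients of such contracting actions of $P*B$. The K-groups of their universal algebras are free, of rank the number of $C$-orbits on $B\setminus\{0\}$~\cite[Section~7.1]{MS}. This number is $1$ for the Grigorchuk group and $2$ for the Grigorchuk--Erschler group.

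\begin{Cor}
For every binary \v Suni\'c group, $K_0(\OO_{\min})\cong\Z\cong K_1(\OO_{\min})$ and $[1]_0=0$. In particular, all these algebras are isomorphic.
\end{Cor}
\begin{proof}
Let $A=A_{\min}$ and let $Y$ be the tree of Example~\ref{e:tree}. The stabilizers of words in $B$ are $B$ and the subgroups $\ker(\lambda C^j)$. By Lemma~\ref{l:min}, the nontrivial characters of $B$ occurring in $A$ are exactly those given by the functionals $\lambda C^j$.

Let $p_\theta$ be the class of the minimal projection for such a functional $\theta$, and let $p_a$ be the class of $\frac12(1-u_a)$. By \eqref{eq:ss}, we have $K^A_1(Y)=0$, and $K^A_0(Y)$ is free on the unit class $\one$, on $p_a$, and on the $p_\theta$. The formula for $\varphi$ gives
\[\Phi\one=2\cdot\one,\qquad\Phi p_a=\one,\qquad\Phi p_\theta=p_{\theta C\inv}+\delta_{\theta,\lambda}\,p_a.\]
The functionals $\lambda C^j$ form a single cycle. So $\id-\Phi$ has kernel and cokernel $\Z$, and $\one$ is in its image. Now apply Theorem~\ref{B}, Proposition~\ref{p:uct} and the Kirchberg--Phillips theorem~\cite{Phi}.
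\end{proof}

\section{Computations: realizing the invariants}

\subsection{A coding construction}
Let $X=\{0,\dots,d-1\}$. A \emph{step} from a group $B$ to a group $B'$ is an action of $B$ on $\{0,1\}$ with a cocycle $B\times\{0,1\}\to B'$. Consider a finite directed graph $\Gamma$ in which each vertex $\alpha$ emits an edge and carries a group $B_\alpha$. Suppose that each edge $e\colon\alpha\to\alpha'$ carries a step from $B_\alpha$ to $B_{\alpha'}$. We call $\Gamma$ \emph{contracting} if some finite subset of $\bigsqcup B_\alpha$ contains the iterated sections of any given element along all sufficiently long paths.

Number the edges $1,\dots,N$. The \emph{address} of the edge $e$ is the word
\[c_e=011\,0^e\,1\,0^{N+1-e}.\]
A \emph{block} is an address followed by $0$ or $1$, and has length $\ell=N+6$. In a concatenation of blocks, $11$ occurs only as the second and third letters of a block. A \emph{position} is a pair $(\alpha,v)$, where $v$ is a prefix of the address of an edge leaving $\alpha$.

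Let $G$ be the free product of copies of $B_\alpha$, one for each position $(\alpha,v)$. We define the action and sections on each factor; they extend uniquely to $G$.
\begin{itemize}
\item If $v$ is not a complete address, the factor fixes $X$. The section of $b$ at $x$ is the copy of $b$ at $(\alpha,vx)$ if this is a position, and is trivial otherwise.
\item If $v=c_e$ with $e\colon\alpha\to\alpha'$, the factor acts on $\{0,1\}$ by the step of $e$, with sections in the factor at $(\alpha',\emptyset)$. It fixes the other letters, with trivial sections.
\end{itemize}

\begin{Lemma}\label{l:code}
If $\Gamma$ is contracting, then so is $(G,X)$.
\end{Lemma}
\begin{proof}
Let $b$ lie in the factor at $(\alpha,v)$, and suppose that $b|_w\neq1$. Then $vw$ and $vb(w)$ are prefixes of concatenations of blocks, and they differ only in last letters of blocks. If $vw$ contains a complete block, the factor containing $b|_w$ is determined by the address of the last complete block and the letters after that block.

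Now let $b$ and $b'$ each lie in a factor, and let $|w|=2\ell$. Suppose that both $b|_{b'(w)}$ and $b'|_w$ are nontrivial. We get two decompositions of $b'(w)$ into blocks, each containing a complete block. They coincide, because of the marker $11$. So the two sections lie in the same factor. Hence $(bb')|_w$ lies in a single factor in all cases.

It follows that taking sections at words of length $2\ell$ shortens every product of two or more syllables. So all deep sections of a given element lie in single factors. Their deep sections lie in a fixed finite set, since $\Gamma$ is contracting.
\end{proof}

Below, each component of $\Gamma$ is a bouquet of cycles through a base vertex, and carries the same group at all of its vertices. For $n\geq1$, the group $H_n(G)$ is the direct sum of the homology groups of the factors. By Cuntz's theorem~\cite{Cun} the same holds for $K_1(\cs(G))$. Likewise, $K_0(\cs(G))$ is the sum of $\Z[1]_0$ and the kernels of the trivial representation on $K_0$ of the factors.

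Write any one of these groups as $M_0\oplus M_1$. Here $M_0$ consists of the summands at the positions $(\alpha,\emptyset)$ with $\alpha$ a base vertex, together with $\Z[1]_0$ in the case of $K_0$. The map $\Phi$ passes a class at an incomplete address to each of the next positions, and applies the step at a complete address. So its component $\Phi_{11}\colon M_1\to M_1$ is nilpotent. Gaussian elimination identifies the kernel and cokernel of $\id-\Phi$ with those of $\id-\Psi$ on $M_0$, where
\[\Psi=\Phi_{00}+\Phi_{01}(\id-\Phi_{11})\inv\Phi_{10}.\]
The identification of cokernels is induced by the inclusion of $M_0$. At a base vertex, $\Psi$ is the sum over the cycles of the composites of the maps induced by their steps.

\subsection{Homology}
We use two kinds of step from $\Z^q$ to itself. Write $e_J$, for $J\subseteq\{1,\dots,q\}$, for the standard basis of $H_*(\Z^q)=\Lambda^*\Z^q$.

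The \emph{halving step} in coordinate $j$, with sign $\pm$, lets $(n_1,\dots,n_q)$ act on $x\in\{0,1\}$ by adding $n_j$ modulo $2$. The section replaces $n_j$ by $\pm\lfloor(n_j+x)/2\rfloor$. The induced map multiplies $e_J$ by $\pm1$ if $j\in J$, and by $2$ otherwise; compare~\cite[Section~8.3]{MS}.

The \emph{killing step} in coordinate $j$ has trivial action. The section at $0$ replaces $n_j$ by $0$, and the section at $1$ is trivial. In positive degrees, the induced map kills $e_J$ if $j\in J$ and fixes it otherwise.

\begin{proof}[Proof of Theorem~\ref{D}]
By Theorem~\ref{t:necessary}, only sufficiency remains. Let $r_q$ be the coefficients of $r$, so that $r_0=0$. For $q\geq1$, write the sum of $\Z^{r_q}$ and the torsion subgroup of $H_q$ as a direct sum of groups $\Z/k\Z$ with $k\geq0$. For each such summand we build a bouquet with group $\Z^q$.

Given a nonempty $I\subseteq\{1,\dots,q\}$, consider a cycle of $q$ steps that halves the coordinates in $I$ and kills the others. For a suitable choice of signs, it multiplies $e_I$ by either of $\pm1$. It multiplies $e_J$ by an integer for $\emptyset\neq J\subsetneq I$, and it kills the other $e_J$ of positive degree. Start with $k+1$ such cycles with $I=\{1,\dots,q\}$ and positive signs. Then add cycles, in decreasing order of $|I|$, until $\Psi e_I=0$ for every nonempty proper subset $I$. In positive degrees, $\id-\Psi$ is now $-k$ on $\Lambda^q\Z^q$ and the identity elsewhere.

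Each cycle replaces a coordinate $n$ by an integer of absolute value at most $(|n|+1)/2$. So $\Gamma$ is contracting, and $G$ is torsion-free and contracting by Lemma~\ref{l:code}. On $H_q(G)$ with $q\geq1$, the cokernel of $\id-\Phi$ is the sum of $\Z^{r_q}$ and the torsion subgroup of $H_q$, and the kernel is $\Z^{r_q}$. On $H_0(G)$ the map is $1-d$. The kernels are free, so Theorem~\ref{t:known} gives $H_q(\GG)\cong H_q$ for all $q$.
\end{proof}

\subsection{K-theory}
We also use two steps from $\Z/2\Z=\langle b\rangle$ to itself. In the \emph{copying step}, $b$ acts trivially, with $b|_0=b$ and $b|_1=1$. In the \emph{swapping step}, $b$ swaps $0$ and $1$ with trivial sections. The first fixes the class of $\frac12(1-u_b)$, and the second sends it to $[1]_0$.

\begin{proof}[Proof of Theorem~\ref{C}]
Again only sufficiency remains. Let $\OO$ satisfy (1)--(3), let $\omega=[1]_0\in K_0(\OO)$, and let $e$ be the order of $\omega$. Write
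\[K_0(\OO)/\langle\omega\rangle\cong\bigoplus_i\Z/k_i\Z,\qquad k_i\geq0,\]
and lift the generators to elements $y_i\in K_0(\OO)$. Choose $1\leq t_i\leq e$ with $k_iy_i+t_i\omega=0$. For each $i$, take a vertex with group $\Z/2\Z$, with $k_i+1$ copying loops and $t_i$ swapping loops. For each summand $\Z/k\Z$ in a cyclic decomposition of the torsion subgroup of $K_1(\OO)$, take a vertex with group $\Z$ and $k+1$ halving loops of positive sign. The resulting group $G$ is contracting by Lemma~\ref{l:code}.

On $K_1$, the map $\id-\Psi$ is $-k$ at each vertex of the second kind. So it is injective, and its cokernel is the torsion subgroup of $K_1(\OO)$. On $K_0$, the cokernel of $\id-\Psi$ is
\[Q=\bigl\langle\one,\ p_i\ \big|\ (d-1)\one=0,\ \ k_ip_i+t_i\one=0\bigr\rangle,\]
where $\one$ is the unit class. Sending $\one\mapsto\omega$ and $p_i\mapsto y_i$ defines a surjection $Q\to K_0(\OO)$, which induces an isomorphism $Q/\langle\one\rangle\cong K_0(\OO)/\langle\omega\rangle$. We also have $e\one=0$ in $Q$. Indeed, by (3), either $e=d-1$, or some $k_i=0$ and then $t_i=e$. Hence $(Q,\one)\cong(K_0(\OO),\omega)$. The kernel of $\id-\Psi$ on $K_0$ is free, of the same rank as $Q$.

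These calculations concern $\cs(G)$, and we now transfer them to $A_{\min}$. A nontrivial finite subgroup $H$ of $G$ is conjugate to a factor of order $2$. It acts nontrivially on words, since each $t_i\geq1$. By Lemma~\ref{l:min}, the map $\C H\to(A_{\min})_H$ is an isomorphism. For the Rips complex $Y$, the spectral sequence \eqref{eq:ss} therefore gives $K_*^{\cs(G)}(Y)\cong K_*^{A_{\min}}(Y)$. By Theorem~\ref{t:K} and Lemma~\ref{l:local}, the kernels and cokernels of $\id-\Phi$ on these groups are the ones just computed.

Theorem~\ref{B} now gives
\[(K_0(\OO_{\min}),[1]_0)\cong(K_0(\OO),\omega),\qquad K_1(\OO_{\min})\cong K_1(\OO).\]
By Theorem~\ref{t:necessary}, the algebra $\OO_{\min}$ is a Kirchberg algebra satisfying the UCT. The Kirchberg--Phillips theorem~\cite{Phi} yields $\OO_{\min}\cong\OO$.
\end{proof}

\begin{Rmk}
The group in Theorem~\ref{C} may be taken faithful and finitely generated, because the faithful quotient of $G$ is contracting and has the same simple algebra.
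\end{Rmk}

\end{document}
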